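\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Classification of Two-Dimensional Stabilizer Codes\\ Without Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every translation invariant topological stabilizer code on a planar lattice of prime-dimensional qudits can be turned into a stack of toric codes by a finite-depth Clifford circuit. Haah, who proved this in general, left open the problem of removing translation invariance. In this paper, we classify topological stabilizer codes on the plane with no symmetry assumption. Following the treatment of zigzag persistence by Botnan and Lesnick, we organize the local anyon data of a code into a persistence module indexed by windows, and we compare such modules by interleavings. We show that the interleaving class of this module, with its topological spin, is a complete invariant, and that the interleaving distance determines the circuit distance up to absolute constants. As an application, we prove that every repetitive code, for instance every code built on a Sturmian or primitive substitution pattern, is a stack of toric codes. For general codes this conclusion fails: zigzag barcodes distinguish uncountably many phases.
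\end{abstract}

\section{Introduction}

\paragraph{Stabilizer Codes.}
Fix a prime $p$, and place a bounded number of $p$-dimensional qudits at each site of $\Z^2$. Modulo phases, the finitely supported Pauli operators form a symplectic vector space $P$ over $k=\mathbb F_p$. A \emph{stabilizer code} is an isotropic subspace $S\subset P$, and its elements of small diameter are called \emph{checks}. We call $S$ \emph{topological} if every operator that is supported in a rectangle and commutes with the checks is a product of checks near that rectangle; see Definition~\ref{def:top}. The basic example is the toric code $\TC$.

\paragraph{Circuits.}
Two codes are \emph{equivalent}, or in the same phase, if a finite-depth Clifford circuit takes one to the other after unentangled ancillas are added. The least distance over which such a circuit must spread operators is the \emph{circuit distance} $d_C$ between the codes.

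\paragraph{The Periodic Case.}
After work of Bomb\'in, Duclos-Cianci and Poulin \cite{BDP,Bom}, the translation invariant case was settled by Haah.

\begin{theorem}[\cite{Haah}]\label{thm:haah}
A translation invariant code with $S^\perp=S$ is equivalent to $\TC^{\oplus m}$ for some $m\ge0$, by a periodic circuit.
\end{theorem}

The introduction of \cite{Haah} poses the removal of translation invariance as an open problem. The proof of Theorem~\ref{thm:haah} treats $S$ as a module over $k[x^{\pm1},y^{\pm1}]$. It needs the symmetry to show that anyons can move, and again to show that some anyon is a boson. Without symmetry, the available anyons can change from place to place, so one must first decide what should replace the integer $m$.

\paragraph{Zigzag Modules and Interleavings.}
A similar difficulty arises in topological data analysis. Data that varies along a line gives a \emph{zigzag module}, a sequence of vector spaces joined by maps of alternating direction. A small perturbation of the data moves features along the line, and need not induce any morphism of zigzags. Botnan and Lesnick \cite{BL} resolve this by extending a zigzag to a module indexed by all intervals of the line. A perturbation then induces maps from each interval to a slightly larger one, that is, an \emph{interleaving}. They prove that the interleaving distance and the bottleneck distance between barcodes agree up to a constant factor.

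\paragraph{Loop Modules.}
We apply this idea to codes, with rectangles in place of intervals. For a rectangle $B$, let $W(B)$ be the space of stabilizers supported outside $B$, modulo the products of checks outside $B$. Its elements are the Wilson loops around $B$, and its dual is the space of anyon types in $B$. Topological spin defines a quadratic form on $W(B)$. We call the functor $B\mapsto W(B)$, with these forms, the \emph{loop module} of $S$. A circuit induces an interleaving of loop modules.

\subsection{Our Results: A Complete Invariant}
Our main result, Theorem~\ref{thm:main}, says that conversely every interleaving yields a circuit.

\begin{utheorem}
Let $S$ and $S'$ be topological codes of range $r$, with loop modules $W$ and $W'$. Then
\[
d_I(W,W')\le C\,(d_C(S,S')+r),\qquad d_C(S,S')\le C\,(d_I(W,W')+r),
\]
where $C$ is an absolute constant. In particular, $S$ and $S'$ are equivalent if and only if their loop modules are interleaved.
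\end{utheorem}

We refer to this as the \emph{classification theorem}. It allows disorder, domain walls and boundaries, and $C$ depends neither on $p$ nor on the number of qudits per site.

\subsection{Toric Codes, Aperiodic Order and Barcodes}
The classification theorem determines exactly how far Theorem~\ref{thm:haah} extends. Let $n(B)$ be the rank of the braiding form on $W(B)$, an integer computed by linear algebra near $B$.
\begin{enumerate}
\item A topological code is equivalent to $\TC^{\oplus m}$ if and only if $n(B)=2m$ for all sufficiently large $B$ (Theorem~\ref{thm:toric}).
\item This holds for every \emph{repetitive} code, meaning one in which each finite pattern recurs with bounded gaps (Theorem~\ref{thm:rep}).
\item Every topological code has a zigzag barcode, which is stable under circuits. For codes made of stripes, the bottleneck distance determines the circuit distance up to constants, and uncountably many phases occur (Theorem~\ref{thm:bar}).
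\end{enumerate}
The second statement contains Theorem~\ref{thm:haah}, except for the periodicity of the circuit.

\subsection{Related Work}
The recent results on codes in \cite{RY,LiW,Wang} assume translation invariance, and Li and Williamson \cite{LiW} again ask how to go beyond it. The closest result without that assumption is due to Kim and Ranard \cite{KR}, who map general states to string-nets. They assume exact entropic axioms and a gappable boundary. As they explain, those axioms exclude domain walls and are not preserved by circuits. We treat only stabilizer codes, but we make neither assumption. Locality-preserving automorphisms without symmetry are studied in \cite{FH,Yang}.

Several of our tools have earlier sources. Our formula for spin is a version of the T-junction of Levin and Wen \cite{LW}, used in \cite{Haah}. Proposition~\ref{prop:hyp} and Proposition~\ref{prop:split} were known in the periodic case \cite{HFH,Haah}. Our proof of the latter uses cleaning \cite{BT}, hole punching as in \cite{Has,KR}, and the decomposition of Bravyi and Vyalyi \cite{BV}. The swap in Section~\ref{sec:circuit} is adapted from \cite{ANW}, and the correction of a map to an isometry by stabilization is modeled on algebraic surgery \cite{Ran}. From \cite{BL} we take the form of the invariant and of its comparison. We use the theorems of \cite{BL} directly in Section~\ref{sec:bar}.

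\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and constructs partitions of unity on a code. Section~\ref{sec:loop} defines loop modules and states the classification theorem. Section~\ref{sec:app} derives the three applications. The proof of the classification theorem occupies Sections~\ref{sec:split} and~\ref{sec:proof}, which do not depend on Section~\ref{sec:app}. Section~\ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
Distances in $\Z^2$ are taken in the $\ell^\infty$ norm. A \emph{box} is a product of two finite intervals of integers. We write $X^{+t}$ for the $t$-neighborhood of a set $X$, so that $v^{+t}$ is the square of radius $t$ about a site $v$. We write $B^{-t}$ for the box $B$ with $t$ outer layers removed. Constants denoted $C$, and those implied by $O(\cdot)$, are absolute.

\subsection{Codes and Circuits}

\paragraph{Systems.}
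A \emph{system} is a space $P=\bigoplus_{v\in\Z^2}k^{2q_v}$ with $\sup q_v<\infty$, equipped with the sum $\omega$ of the standard symplectic forms. We write $P_v$ for the summand at $v$. Using $\omega$, we identify $\hat P=\prod_vP_v$ with the dual of $P$. For a subspace $N\subset P$, let $N(X)$ be the space of elements of $N$ supported in $X$. Let $x|_X$ denote the part of $x$ in $X$.

A linear map $f$ has \emph{range} $\rho$ if $f(P_v)$ is supported in $v^{+\rho}$ for all $v$. A bilinear form has range $\rho$ if it pairs $P_u$ and $P_v$ trivially whenever $|u-v|>\rho$. We use the same notation for other spaces graded by $\Z^2$.

\paragraph{Topological Codes.}
Fix an integer $r\ge2$. A \emph{check} of a code $S$ is an element of $S$ whose support has diameter at most $r$. Let $S[X]$ be the span of the checks supported in $X$.

\begin{definition}\label{def:top}
A code $S$ is \emph{topological of range $r$} if for every box $B$, each element of $P(B)$ orthogonal to all checks lies in $S[B^{+r}]$.
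\end{definition}

Such a code is spanned by its checks and satisfies $S^\perp=S$. This is the local topological order condition of \cite{BHM}, imposed on all boxes rather than only on squares.

\begin{remark}
The codes of Theorem~\ref{thm:haah} are topological. Indeed, the pairs $(v,B)$ with $v$ in a box $B$ form a finitely generated monoid under addition. Its monoid algebra is Noetherian and acts on the finitely generated module $\bigoplus_BP(B)$. The submodule $\bigoplus_BS(B)$ therefore has finitely many homogeneous generators. Each $S(B)$ is spanned by those translates of the generators that lie in $B$.
\end{remark}

\paragraph{Circuit Distance.}
A \emph{gate} on a finite set $X$ is a symplectic automorphism of $P(X)$, extended by the identity. A \emph{layer of width $\rho$} is a product of gates on disjoint sets of diameter at most $\rho$. A \emph{circuit} is a finite composition of layers, and its \emph{reach} is the sum of their widths. A locally finite product of commuting gates of diameter at most $\rho$ is a circuit of reach $O(\rho)$: group the gates by the cells of a grid of mesh $\rho$, and color the cells with boundedly many colors.

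A \emph{product code} is a direct sum of Lagrangian subspaces of the $P_v$. We define $d_C(S,S')$ to be the least reach of a circuit taking $S\oplus Z$ to $S'\oplus Z'$, where $Z$ and $Z'$ are product codes on auxiliary systems. It is an extended pseudometric. Nothing is lost by ignoring phases. Every gate lifts to a Clifford unitary, and two choices of phases on $S$ differ by conjugation by an element of $\hat P$, which acts site by site.

\subsection{Partitions of Unity}
Let $S$ be topological of range $r$. Put $G_v=S(v+[0,r]^2)$, and call its elements \emph{checks at $v$}. Let $G=\bigoplus_vG_v$ and $\hat G=\prod_vG_v$. Summation gives a surjection $\sigma:G\to S$, which extends to $\sigma:\hat G\to\hat P$.

\begin{lemma}\label{lem:pou}
There are an integer $R$ with $r\le R=O(r)$ and linear maps $e_v:S\to G_v$ such that $s=\sum_ve_vs$ for all $s\in S$, and $e_vg=0$ for every check $g$ not supported in $v^{+R}$.
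\end{lemma}

\begin{proof}
Let $K\subset G$ be the kernel of $\sigma$. We first show that for some $R_1=O(r)$ and every set $Y$,
\begin{equation}\label{eq:pure}
K(Y)\subset K[Y^{+R_1}],
\end{equation}
where $K[X]$ is spanned by the elements of $K(X)$ of diameter at most $R_1$.

Let $c\in K(Y)$, and let $c_j$ be the part of $c$ to the left of column $10rj$. Then $s_j=\sigma c_j=-\sigma(c-c_j)$ is supported within $r$ of that column and within $r$ of $Y$. Break the support of $s_j$ into clusters at each run of $r$ or more empty rows. No check meets two clusters, so the part of $s_j$ on each cluster is orthogonal to all checks. The bounding box of a cluster lies within $O(r)$ of $Y$. By Definition~\ref{def:top}, $s_j=\sigma d_j$ for some $d_j$ supported within $O(r)$ of both $Y$ and the column. We take $d_j=0$ when $s_j=0$. Now
\[c=\sum_j(c_{j+1}-c_j-d_{j+1}+d_j),\]
and each term lies in $K$ and in a vertical slab of width $O(r)$. Repeating the argument on each term, with rows and columns exchanged, gives \eqref{eq:pure}.

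Next, let $X$ be a union of sets $X_\alpha$ of diameter $O(r)$ at mutual distances greater than $R_1$. On $X_\alpha$, each $c\in K[Y]$ agrees with an element of $K[Y]$ supported in $X_\alpha^{+R_1}$. Choose this element as a linear function of $c|_{X_\alpha}$, extend that function linearly to $G(X_\alpha)$, and sum over $\alpha$. We obtain $\tau:G\to K$ of range $O(r)$ with
\[(1-\tau)K[Y]\subset K(Y\setminus X)\subset K[(Y\setminus X)^{+R_1}].\]
We apply this three times, using a square grid of mesh $100R_1$.
\begin{enumerate}
\item Take $Y=\Z^2$, and let $X$ be the complement of the $R_1$-neighborhood of the grid lines.
\item Take $Y$ to be the $2R_1$-neighborhood of the grid lines, and let $X$ be $Y$ minus the $10R_1$-neighborhood of the grid vertices.
\item Take $X=Y$ to be the $11R_1$-neighborhood of the grid vertices.
\end{enumerate}
The composite $(1-\tau_3)(1-\tau_2)(1-\tau_1)$ has range $O(r)$, kills $K$, and is the identity modulo $K$. It therefore induces a section $S\to G$ of $\sigma$. Its components are the maps $e_v$.
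\end{proof}

We fix such maps, and write $e_X=\sum_{v\in X}e_v$.

\subsection{Zigzag Modules and Block Stability}
We recall what we need from \cite{BL}. Order pairs of reals by $(i,j)\le(x,y)$ if $x\le i$ and $j\le y$. Let $\mathbb U=\{(x,y)\mid x\le y\}$ and $\mathbb{ZZ}=\{(i,j)\in\Z^2\mid j\in\{i,i-1\}\}$. A \emph{zigzag module} is a functor $V$ from $\mathbb{ZZ}$ to vector spaces. Its \emph{block extension} is the $\mathbb U$-indexed module
\[E(V)_{(x,y)}=\varinjlim_{(i,j)\le(x,y)}V_{(i,j)}.\]
Interleavings of $\mathbb U$-indexed modules are defined using the shifts $(x,y)\mapsto(x-\epsilon,y+\epsilon)$. A module is \emph{block decomposable} if it is a direct sum of interval modules supported on certain sets called \emph{blocks}. These sets form its barcode $\B(\cdot)$. The only blocks we need explicitly are
\[[a,b)_\BL=\{(x,y)\in\mathbb U\mid a\le y<b\},\qquad (a,b]_\BL=\{(x,y)\in\mathbb U\mid a<x\le b\}.\]
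For these, the bottleneck distance $d_b$ is the usual one. That is, an $\epsilon$-matching pairs blocks of the same form whose endpoints differ by at most $\epsilon$, and it may disregard blocks with $b-a\le2\epsilon$.

\begin{theorem}[\cite{BL}]\label{thm:BL}
If $V$ is pointwise finite dimensional, then $E(V)$ is block decomposable. For pointwise finite dimensional block decomposable modules $M$ and $N$, we have $d_b(\B(M),\B(N))\le\frac52\,d_I(M,N)$.
\end{theorem}

\section{Loop Modules}\label{sec:loop}
Let $S$ be topological of range $r$. For a box $B$, define
\[W(B)=S(B^c)/S[B^c].\]
An inclusion $B\subset B'$ induces a \emph{restriction} $W(B')\to W(B)$. Every class in $W(B)$ is represented by a sum of checks at sites of $B^{+r}$. Hence $\dim W(B)$ is bounded in terms of the size of $B$.

\paragraph{Spin.}
A site $v=(v_1,v_2)$ divides the plane into three sectors
\[\Sigma_1=\{x\ge v_1,\ y\ge v_2\},\qquad \Sigma_2=\{x<v_1,\ y\ge v_2\},\qquad \Sigma_3=\{y<v_2\}.\]
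A \emph{$w$-splitting} of $s\in S$ at $v$ is a decomposition $s=s_1+s_2+s_3$ with $s_i\in S[\Sigma_i^{+w}]$. For example, $s_i=e_{\Sigma_i}s$ gives an $r$-splitting. Call a bilinear form $D$ on $P$ \emph{admissible} if it is alternating, has finite range, and vanishes on $S\times S$. Write $D_Y(x,y)=D(x|_Y,y|_Y)$.

\begin{lemma}\label{lem:spin}
Let $D$ be admissible of range $\rho\ge r$, let $w\ge r$, and put $Y_0=v^{+(w+\rho)}$.
\begin{enumerate}[(i)]
\item If $x_i\in P(\Sigma_i^{+w})$ and $x_1+x_2+x_3$ vanishes on a set $Y\supset Y_0$, then $D_Y(x_1,x_2)=D_{Y_0}(x_1,x_2)$.
\item There is an absolute constant $C_0$ such that if $s\in S$ vanishes on $v^{+C_0(w+\rho)}$, then $D_{Y_0}(s_1,s_2)$ is the same for all $w$-splittings of $s$ at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D$ as a sum of alternating forms, each depending only on the components in a set $\{u,u'\}$ of diameter at most $\rho$. Suppose $\{u,u'\}\subset Y$. If some $x_i$ vanishes on this set, then the other two are opposite there, and the corresponding form vanishes on $(x_1,x_2)$. Otherwise $u$ and $u'$ are within $w+\rho$ of all three sectors, so they lie in $Y_0$. This proves (i).

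Two $w$-splittings differ by a triple $(c_i)$ with $c_i\in S[\Sigma_i^{+w}]$ and $\sum c_i=0$. This triple is the sum over $u$ of the triples $(e_uc_i)$. So we can pass from one splitting to the other through $w'$-splittings, where $w'=w+R+r$, adding at each step three checks at one site whose sum is zero. By (i), we may compute on $Y=v^{+(w'+\rho)}$. If the added checks miss $Y$, the value does not change. If they meet $Y$, we compute on $Y'=Y^{+(r+\rho)}$ instead. For each added check $g$ and each $t\in S$ we have $D_{Y'}(g,t)=D(g,t)=0$, so again the value does not change.
\end{proof}

We denote the value in (ii) by $\theta_D(s)$. By (i) it does not depend on $w$. An $r$-splitting at $v$ is an $(r+1)$-splitting at each neighbor of $v$. Consequently, if $B$ contains a square of radius $3C_0\rho$, then $\theta_D$ is a quadratic form on $S(B^c)$ that can be computed at the center of any such square. It descends to $W(B)$, because an element of $S[B^c]$ has a splitting that vanishes on $B$.

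Put $r_0=\max(3C_0r,20R)$, and call a box \emph{large} if it contains a square of radius $r_0$. For large $B$, the \emph{spin} on $W(B)$ is $\theta=\theta_\omega$. Restriction preserves it.

\paragraph{Braiding.}
The \emph{braiding} is the polar form $\br ut=\theta(u+t)-\theta(u)-\theta(t)$. It is computed by crossing two strings, as follows. Suppose $u,t\in S$ vanish on $v^{+r_0}$, and write each as a sum of checks at sites. Let $u^N$ be the sum of the checks of $u$ at sites with $y\ge v_2$. Let $t^E$ be the sum of the checks of $t$ at sites with $x\ge v_1$. Near $v$, the first is supported along a row and the second along a column. For $Y=v^{+2r}$,
\begin{equation}\label{eq:cross}
\omega_Y(u^N,t^E)=-\br ut.
\end{equation}
To see this, sort the checks by the quadrants at $v$, numbered counterclockwise from the northeast, and put $m_{ij}=\omega_Y(u_i,t_j)$. Opposite quadrants overlap only inside $Y$, so $m_{13}=m_{24}=0$. Since $t$ vanishes on $Y$, we have $m_{11}+m_{12}+m_{14}=0$. The left side of \eqref{eq:cross} is thus $m_{11}+m_{14}+m_{21}=m_{21}-m_{12}$, while $\br ut=m_{12}-m_{21}$.

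The next lemma says that a loop is detected by braiding at the corners of a box.

\begin{lemma}\label{lem:corner}
Let $\ell\ge3r_0$, let $B$ be a box with sides at least $20\ell$, and let $u\in W(B^{+5\ell})$. Suppose that $\br ut=0$ for each corner $v$ of $B$ and each $t\in W(v^{+\ell})$. Then $u$ restricts to zero in $W(B^{-5\ell})$.
\end{lemma}

\begin{proof}
In this proof, ``near'' means within $3r$. Choose a representative $u\in S$. Let $B'$ be $B$ widened by $3\ell$ on the left and on the right, and let $z=e_{B'}u$. Then $z$ is supported near the boundary of $B'$, and $u-z\in S[(B^{-5\ell})^c]$. The corners of $B$ lie on the top and bottom sides of $B'$. Cutting the support of $z$ along their columns gives $z=z_1+\dots+z_4$, where each $z_j$ is an arc joining two corners. On a check that is not near an end of $z_j$, the arc agrees with $z$ or with $0$. Such a check is therefore orthogonal to $z_j$.

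Let $v$ be an end of $z_j$, put $Y=v^{+r_0}$, and define $\varphi(t)=\omega(z_j,e_Yt)$ for $t\in S$. If $t$ vanishes on $v^{+\ell}$, then $e_Yt$ is supported near the boundary of $Y$ and crosses $z_j$ once. By \eqref{eq:cross}, $\varphi(t)=\pm\br ut=0$. So $\varphi(t)$ depends only on $t|_{v^{+\ell}}$, and $\varphi=\omega(p_{j,v},\cdot)$ for some $p_{j,v}\in P(v^{+\ell})$. Since $z\in S$, the two arcs ending at $v$ give opposite functionals, and we choose their elements $p_{j,v}$ to be opposite.

Let $z_j'$ be $z_j$ minus the elements $p_{j,v}$ at its two ends. Expanding $t=\sum_ye_yt$ shows that $z_j'$ is orthogonal to every $t\in S$. It is supported in a box disjoint from $B^{-2\ell}$, so it lies in $S[(B^{-5\ell})^c]$. Finally, $z=\sum z_j'$.
\end{proof}

Applying the lemma to $B^{+10\ell}$ with $\ell=3r_0$ gives the following.

\begin{corollary}\label{cor:rank}
The rank of the restriction $W(B^{+45r_0})\to W(B)$ is bounded independently of $B$.
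\end{corollary}

\paragraph{Interleavings.}
A \emph{quadratic module} $M$ is a contravariant functor from large boxes to vector spaces with quadratic forms, where all maps are linear and preserve the forms. The \emph{loop module} of $S$ is the quadratic module $(W,\theta)$. For an integer $\epsilon\ge0$, an \emph{$\epsilon$-morphism} $M\to M'$ is a natural family of form-preserving linear maps $M(B^{+\epsilon})\to M'(B)$. An \emph{$\epsilon$-interleaving} is a pair of $\epsilon$-morphisms $M\to M'$ and $M'\to M$ whose two composites are the restriction maps. The least such $\epsilon$ is the \emph{interleaving distance} $d_I(M,M')$, an extended pseudometric.

Loop modules commute with direct sums, and the loop module of a product code is zero.

\begin{example}[Stripes]\label{ex:stripe}
For integers $a<b$, consider the square grid on $[a,b]\times\mathbb R$. Place a qudit on each edge that is not on the line $x=a$, and assign it to the lower or left endpoint of the edge. Let $\TC_{[a,b)}$ be spanned by the $Z$-type boundaries of the faces and the $X$-type coboundaries of the vertices with $x>a$. This is a toric code with one rough side and one smooth side \cite{BK}. The same construction on the whole plane gives $\TC$.

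These codes are topological of range $2$. A relative cycle in a rectangle bounds within that rectangle. A relative cocycle in a rectangle is the coboundary of a function on vertices, which can be taken to vanish outside the rectangle.

The faces and vertices index a basis of the code. If a stabilizer vanishes on a box, then inside the box its face coefficients are equal to a constant $\alpha$ and its vertex coefficients are equal to a constant $\beta$. If the box crosses the line $x=b$ then $\alpha=0$, and if it crosses $x=a$ then $\beta=0$. There are no other constraints, and $\alpha,\beta$ determine the class of the stabilizer in a box smaller by $O(r)$. The spin vanishes on loops of pure $X$ or $Z$ type. By \eqref{eq:cross}, it equals $\pm\alpha\beta$ inside the stripe, with a fixed sign that we absorb into $\alpha$.

It follows that the loop module of $\TC_{[a,b)}$ is $O(r)$-interleaved with the following module $M_{[a,b)}$. On a box with columns $[x,y]$, it has a coordinate $\alpha$ if $a\le y<b$ and a coordinate $\beta$ if $a<x\le b$. Its form is $\alpha\beta$ when both are present, and zero otherwise. Similarly, the loop module of $\TC$ is $O(r)$-interleaved with the constant module whose value is the hyperbolic plane $\mathbb H=(k^2,\alpha\beta)$.
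\end{example}

\paragraph{The Classification Theorem.}
We can now give the precise form of our main result.

\begin{theorem}[Classification]\label{thm:main}
Let $S$ and $S'$ be topological codes of range $r$, with loop modules $W$ and $W'$.
\begin{enumerate}[(i)]
\item If $d_C(S,S')\le\rho$, then $d_I(W,W')=O(\rho+r)$.
\item If $d_I(W,W')\le\epsilon$, then $d_C(S,S')=O(\epsilon+r)$.
\end{enumerate}
\end{theorem}

\section{Applications of the Classification Theorem}\label{sec:app}
We postpone the proof of Theorem~\ref{thm:main} in order to give its three applications.

\subsection{Recognizing Stacks of Toric Codes}
For a large box $B$, let $n(B)$ be the rank of the braiding on $W(B)$. Restriction preserves braiding, so $n(B')\le n(B)$ whenever $B\subset B'$. For $\ell\ge3r_0$, we say $S$ is \emph{$\ell$-homogeneous} if $n(B)$ takes the same value on all boxes that contain a square of radius $\ell$.

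\begin{theorem}\label{thm:toric}
Let $S$ be topological of range $r$.
\begin{enumerate}[(i)]
\item If $S$ is $\ell$-homogeneous, then the common value of $n(B)$ is an even number $2m$, and $d_C(S,\TC^{\oplus m})=O(\ell)$.
\item If $d_C(S,\TC^{\oplus m})\le\rho<\infty$, then $S$ is $O(\rho+r)$-homogeneous with value $2m$.
\end{enumerate}
\end{theorem}

Assume that $S$ is $\ell$-homogeneous, and let $B\subset B'$ be boxes containing a square of radius $\ell$. Since $n(B)=n(B')$, the image of $W(B')$ spans $W(B)$ modulo the radical of the braiding. Hence restriction maps radical into radical, and it induces an isomorphism on the quotients. We identify all these quotients with one space $A$.

Now let $B$ be any large box. By Lemma~\ref{lem:corner}, applied to $B^{+10\ell}$, the radical of $W(B^{+15\ell})$ restricts to zero in $W(B)$. So this restriction factors as
\[W(B^{+15\ell})\twoheadrightarrow A\to W(B),\]
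and $\theta$ descends to a nondegenerate quadratic form on $A$. These maps form a $15\ell$-interleaving of $W$ with the constant module $A$.

\begin{proposition}\label{prop:hyp}
The form $(A,\theta)$ is hyperbolic, that is, $A\cong\mathbb H^{m}$ for some $m$.
\end{proposition}

\begin{proof}
Let $h\in\hat G$. If $\sigma h$ vanishes on a box $B$, then $\sigma(h|_{B^{+r}})$ defines a class in $W(B)$. If $\sigma h$ vanishes on a quadrant, then all sufficiently large boxes in that quadrant give the same element of $A$. We call it the \emph{type} of $h$ there. Since $\hat G$ is a product of finite sets, it is compact. Taking limits over growing squares shows that each element of $A$ is the type of some $h$ with $\sigma h=0$ everywhere.

\emph{Step 1: a hyperbolic space.} Let $H=\{x\ge0\}$, and put $\beta(g,h)=\omega_H(\sigma g,\sigma h)$. This form is alternating. It pairs $G_u$ and $G_v$ trivially unless $u$ and $v$ are within $r$ of each other and of the line $x=0$. Let $G_+$ and $\hat G_+$ be the parts of $G$ and $\hat G$ at sites with $y\ge0$. Let $\mathcal S$ be the space of $h\in\hat G_+$ such that $\beta(G_v,h)=0$ for all sufficiently high sites $v$. Write $h_{<t}$, $h_t$ and $h_{\ge t}$ for the parts of $h$ in the indicated rows, and define
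\[\Theta(h)=\beta(h_{<t},h_{\ge t})\qquad(t\text{ large}).\]
Increasing $t$ by one changes this value by $\beta(h_t,h)=0$. So $\Theta$ is a quadratic form on $\mathcal S$. Its polar form has finite rank, since only boundedly many components of $h$ enter for each $t$. Moreover, $G_+$ lies in the radical, and $\Theta$ vanishes on $G_+$.

Let $\mathcal D=\{h\in\hat G_+\mid\beta(G_+,h)=0\}$. For $h\in\mathcal D$ we have $\Theta(h)=-\beta(h_{<t},h_{<t})=0$. For $h\in\mathcal S$ and $h'\in\mathcal D$, the polar form is
\[\beta(h_{<t},h'_{\ge t})+\beta(h'_{<t},h_{\ge t})=\beta(h'_{<t},h).\]
So if $h$ is orthogonal to $\mathcal D$, then the finitely supported functional $\beta(\cdot,h)$ annihilates $\mathcal D$. But $\mathcal D$ is the annihilator of the functionals $\beta(\cdot,u)$ with $u\in G_+$. Hence $\beta(\cdot,h)$ is one of these, and $h\in\mathcal D+G_+$. It follows that $\Theta$ descends to the quotient $\bar{\mathcal S}$ of $\mathcal S$ by its radical. The image of $\mathcal D$ there is totally singular and equals its own orthogonal complement. Thus $\bar{\mathcal S}$ is hyperbolic.

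\emph{Step 2: comparison with $A$.} Let $\mathcal S_1$ be the space of $h\in\hat G_+$ such that $\sigma h$ vanishes on $\{x<0,\ y\ge t\}$ for some $t$. Define $\mathcal S_2$ likewise, using $\{x\ge0,\ y\ge t\}$. Both lie in $\mathcal S$.

We claim that $\mathcal S=\mathcal S_1+\mathcal S_2$. For $h\in\mathcal S$, the element $z=(\sigma h)|_H$ is orthogonal to all high checks. It is therefore orthogonal to $S(B)$ for every box $B$ above some fixed row. Since $S(B)$ is the orthogonal complement of $S|_B$ in $P(B)$, the element $z$ agrees on $B$ with a stabilizer. By compactness, $z=\sigma g$ on an upper half-plane, for some $g\in\hat G_+$. Then $g\in\mathcal S_1$ and $h-g\in\mathcal S_2$, as claimed.

Next, $\Theta(h)=-\theta(\text{type of }h)$ on each $\mathcal S_i$. For $h\in\mathcal S_1$, take a big square $Y$ in the left quadrant that borders $H$ and is centered at height $t$. Split $s=\sigma(h|_{Y^{+r}})$ at the center of $Y$, according to the sites of its checks. Then $\theta(s)=\omega_Y(s_1,s_2)=\omega_Y(s_3,s_1)$. A pair of checks contributes to the last expression only if they overlap and both leave $Y$. Such pairs lie at the right side of $Y$, where $\omega_Y=-\beta$, and they are the pairs that contribute to $\beta(h_{<t},h_{\ge t})$. For $\mathcal S_2$, we argue in the same way with $\theta(s)=\omega_Y(s_2,s_3)$ and a square in $H$.

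Lift a basis of $A$ to solutions of $\sigma h=0$, and truncate them to $y\ge0$. They span a subspace $A'\subset\mathcal S_1\cap\mathcal S_2$ isometric to $(A,-\theta)$. The kernel $N_i$ of the type map on $\mathcal S_i$ is totally singular and orthogonal to $A'$, and $\mathcal S_i=A'+N_i$. So $\bar{\mathcal S}$ is the orthogonal sum of $A'$ and the image of $N_1+N_2$. That image is nondegenerate and is spanned by two totally singular subspaces, so it is hyperbolic. By Witt cancellation, which holds for nondegenerate quadratic forms in every characteristic \cite{EKM}, $A'$ is hyperbolic. Hence so is $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
(i) By Proposition~\ref{prop:hyp} and Example~\ref{ex:stripe}, the loop modules of $S$ and $\TC^{\oplus m}$ are both $O(\ell)$-interleaved with the constant module $\mathbb H^m$. Apply Theorem~\ref{thm:main}(ii).

(ii) By Theorem~\ref{thm:main}(i), $W$ is $\epsilon$-interleaved with the constant module $\mathbb H^m$ for some $\epsilon=O(\rho+r)$. If $B$ contains a square of radius $\epsilon+r_0$, we have form-preserving maps $\mathbb H^m\to W(B)\to\mathbb H^m$. Hence $n(B)=2m$.
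\end{proof}

\subsection{Repetitive Codes}
The \emph{patch} of $S$ on a box $B$ consists of the numbers $(q_v)_{v\in B}$ and the subspace $S(B)$. We call $S$ \emph{repetitive} if for each patch there is an $L$ such that a translate of the patch occurs in every square of radius $L$. Periodic codes are repetitive. So are codes defined by local rules from Sturmian, Toeplitz or primitive substitution patterns.

\begin{theorem}\label{thm:rep}
Every repetitive topological code is equivalent to $\TC^{\oplus m}$ for a unique $m\ge0$.
\end{theorem}

\begin{proof}
The integer $\max_vn(v^{+\ell})$ is finite and non-increasing in $\ell$. So there are $n$ and $\ell_1\ge3r_0$ such that it equals $n$ for all $\ell\ge\ell_1$. Let $B$ contain a square of radius $\ell_1$. Then $n(B)\le n$.

The value $n(B)$ depends only on the patch on $B^{+2r}$. There are arbitrarily large squares on which the rank is $n$, and by repetitivity one of them contains a translate of this patch. By monotonicity, $n(B)\ge n$. So $S$ is $\ell_1$-homogeneous, and Theorem~\ref{thm:toric} applies.
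\end{proof}

\begin{corollary}
For every topological code $S$, there is a code equivalent to some $\TC^{\oplus m}$ all of whose patches occur, up to translation, in $S$.
\end{corollary}

\begin{proof}
Encode $S$ by the configuration $v\mapsto(q_v,G_v)$ over a finite alphabet. By Birkhoff's recurrence theorem, the closure of its translates contains a repetitive configuration. Definition~\ref{def:top} is a condition on finite patterns, so this configuration also defines a topological code.
\end{proof}

\subsection{Barcodes of Stabilizer Codes}\label{sec:bar}

\paragraph{The Zigzag of a Code.}
Put $\mu=50r_0$. For $x\le y+1$, let $\Lambda(x,y)$ be the slab of sites whose column lies in $[\mu(x-2),\mu(y+2)]$. For a slab $\Lambda$, let $L(\Lambda)$ be the space of families $(c_v)_{v\in\Lambda}$ with the following property: for each box $B\subset\Lambda$, there is an $s\in S$ vanishing on $B^{+\mu}$ such that $c_v=e_vs$ for all $v\in B$. These values $e_vs$ depend only on the class of $s$ in $W(B^{+r_0})$. So $L(\Lambda)$ is finite dimensional, by Corollary~\ref{cor:rank}.

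The spaces $V_{(i,j)}=L(\Lambda(i,j))^*$, with the duals of the restriction maps, form a zigzag module. We define the \emph{barcode} $\B(S)$ to be the barcode of $E(V)$, scaled by $\mu$.

\paragraph{Stripe Codes.}
Let $\I$ be a multiset of bounded intervals $[a,b)$ with integer endpoints, such that each point lies in a bounded number of them. The \emph{stripe code} $\TC_\I=\bigoplus_{[a,b)\in\I}\TC_{[a,b)}$ is topological of range $2$.

\begin{theorem}\label{thm:bar}\mbox{}
\begin{enumerate}[(i)]
\item For topological codes of range $r$, we have $d_b(\B(S),\B(S'))\le C(d_C(S,S')+r)$.
\item For stripe codes, we have
\[d_b(\I,\I')\le C(d_C(\TC_\I,\TC_{\I'})+1),\qquad d_C(\TC_\I,\TC_{\I'})\le C(d_b(\I,\I')+1).\]
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $E(V)_{(x,y)}^*$ is a family $c$ on the union of the slabs $\Lambda(i,j)$ with $(i,j)\le(x,y)$, whose restriction to each of these slabs lies in $L$. Restriction of families gives a map $L(\Lambda(x,y))\to E(V)^*_{(x,y)}$.

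It also gives a map $E(V)^*_{(x-3,y+3)}\to L(\Lambda(x,y))$. Indeed, let $c$ lie in the domain, let $B\subset\Lambda(x,y)$ be a box, and put $s=\sum_{v\in B^{+2\mu}}c_v$. For $u\in B^{+\mu}$, the square $u^{+r_0}$ lies in one of the slabs. On that square, $c_v=e_vs'$ for some $s'$ that vanishes there. Hence $s_u=s'_u=0$ and $e_us=e_us'=c_u$, as required.

For a slab $\Lambda$, let $\mathcal W(\Lambda)$ be the inverse limit of $W(B)$ over the large boxes $B\subset\Lambda$. By the same computation, the maps $s\mapsto(e_vs)_v$ and $c\mapsto(\sum_{v\in B^{+r}}c_v)_B$ form an $O(r)$-interleaving of $\mathcal W$ and $L$. So $E(V)$, scaled by $\mu$, is $O(r)$-interleaved with $\mathcal W^*$. An interleaving of loop modules induces one of the modules $\mathcal W^*$. Now (i) follows from Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:BL}.

For (ii), take $r=2$. By Example~\ref{ex:stripe}, the module $\mathcal W^*$ of $\TC_\I$ is $O(1)$-interleaved with the block decomposable module that has the two blocks $[a,b)_\BL$ and $(a,b]_\BL$ for each $[a,b)\in\I$. Theorem~\ref{thm:BL} then gives the first inequality.

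Conversely, suppose that $\I$ and $\I'$ are $\epsilon$-matched, with $\epsilon$ an integer. For a matched pair $[a,b)$ and $[a',b')$, map $M_{[a,b)}(B^{+\epsilon})$ to $M_{[a',b')}(B)$ by the identity on each coordinate present in both. Map unmatched summands to zero. The form on $M_{[a,b)}(B^{+\epsilon})$ is nonzero only if $B^{+\epsilon}$ lies strictly inside the stripe. In that case $b-a>2\epsilon$, so the stripe is matched, and $B$ lies strictly inside its partner. Thus the forms are preserved. Together with the symmetric maps, we obtain an $\epsilon$-interleaving, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{corollary}
There are $2^{\aleph_0}$ pairwise inequivalent topological codes of range $2$, with at most two qudits per site, none of which is equivalent to a stack of toric codes.
\end{corollary}

\begin{proof}
For an infinite set $J\subset\mathbb N$, let $\I_J=\{[4^j,2\cdot4^j)\mid j\in J\}$. If $J$ and $J'$ have infinite symmetric difference, then $d_b(\I_J,\I_{J'})=\infty$. None of the codes $\TC_{\I_J}$ is homogeneous, since $n(B)$ equals $2$ on some arbitrarily large squares and $0$ on others.
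\end{proof}

These codes all satisfy $\varprojlim_BW(B)=0$, so they have no anyons in the global sense. The anyon theory of the whole plane is therefore not a complete invariant.

\section{Disentangling Split Codes}\label{sec:split}
We say a code $S$ is \emph{split at range $\rho$} if $S^\perp=S$ and there is a linear projection $\pi:P\to S$ of range $\rho\ge1$. This section proves the case of the classification theorem in which there are no anyons anywhere.

\begin{proposition}\label{prop:split}
If $S$ is split at range $\rho$, then a circuit of reach $O(\rho)$ takes $S$ to a product code.
\end{proposition}

In this section, checks have diameter at most $2\rho$. Since $s=\sum_v\pi(s_v)$ for $s\in S$, we have
\begin{equation}\label{eq:splitpure}
S(X)\subset S[X^{+\rho}]\quad\text{for every set }X.
\end{equation}
We first open holes in the code, with boundary stabilizers that are confined to arcs. We then take apart the network left between the holes.

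\subsection{The Boundary of a Hole}
Let $F$ be a square of radius $50\rho$, and put $I=S[F^c]$. The sites outside $F$ that are within $5\rho$ of the central row or column of $F$ form four half-strips $J_1,\dots,J_4$. The remaining sites outside $F$ form four regions $Q_1,\dots,Q_4$. A check that avoids $F$ meets at most one $J_i$ and at most one $Q_i$.

\begin{lemma}\label{lem:hole}
There is a gate $u_F$ on $F^{+2\rho}$ that fixes $I$ pointwise and satisfies
\[u_FS=I+Z_F+\sum_XM_X.\]
Here $Z_F$ is a product code on $F$, the index $X$ runs over the eight regions $J_i$ and $Q_i$, and $M_X$ is supported in $(X^{+\rho}\cap F^{+2\rho})\setminus F$.
\end{lemma}

\begin{proof}
Extend $\pi$ to $\hat P$. Each coordinate of $(x-\pi x)_v$ is a functional of $x|_{v^{+\rho}}$ that vanishes on $S$. It is therefore given by pairing $x$ with a check in $v^{+\rho}$. So if $x\in\hat P$ is orthogonal to $I$, then $x-\pi x$ is supported in $F^{+\rho}$. For such $x$, define
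\[\cl(x)=x-\sum_{v\notin F^{+\rho}}\pi(x_v)=(x-\pi x)+\pi(x|_{F^{+\rho}}).\]
The subtracted terms are checks that avoid $F$. Hence $\cl(x)$ lies in $I^\perp\subset P$, and it has the same pairing with $I^\perp$ as $x$. It is supported in $F^{+2\rho}$ and within $\rho$ of the support of $x$, and it agrees with $x$ on $F$. If $x$ is finitely supported, then $x-\cl(x)\in I$.

It follows that $V=I^\perp/I$ is finite dimensional. It is also nondegenerate. Indeed, an element of $P$ orthogonal to $I^\perp$ is orthogonal to every $x\in\hat P$ that annihilates $I$, and so it lies in $I$.

For $X=F$ or $X=J_i$, let $V_X\subset V$ be the image of $I^\perp(X)$. For $X=Q_i$, let $V_X$ consist of the classes of $\cl(x)$, where $x\in\hat P$ is supported in $X$ and orthogonal to $I$. These nine subspaces are mutually orthogonal. For two regions $Q_i$, this holds because their $\rho$-neighborhoods are disjoint. For the other pairs, it holds because the regions themselves are disjoint.

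Put $X_0=F\cup\bigcup_iJ_i$ and $V_0=V_F+\sum_iV_{J_i}$. Then $V_0$ is the image of $I^\perp(X_0)$, since no check in $I$ meets two of the five regions. We claim that
\[V_0^\perp\subset\textstyle\sum_iV_{Q_i}.\]
Let $y\in I^\perp$ be orthogonal to $I^\perp(X_0)$. There is a functional on $P$ that equals $\omega(y,\cdot)$ on $I^\perp$ and vanishes on $P(X_0)$. It is given by some $x\in\hat P$ that is supported in $\bigcup_iQ_i$ and orthogonal to $I$. Each $x|_{Q_i}$ is then orthogonal to $I$. By nondegeneracy, $y=\sum_i\cl(x|_{Q_i})$ in $V$, which proves the claim.

Choose a maximal isotropic subspace $\bar M_X$ of each $V_X$, taking a product code for $X=F$. We show that their sum $\bar M$ is Lagrangian. The part $\bar M_0$ coming from $F$ and the $J_i$ is maximal isotropic in $V_0$. So $\bar M_0^\perp\cap V_0=\bar M_0$, and taking complements gives $\bar M_0^\perp=\bar M_0+V_0^\perp$. An element of $\bar M^\perp$ thus has the form $m+\sum_ix_i$ with $m\in\bar M_0$ and $x_i\in V_{Q_i}$. Each $x_i$ is orthogonal to $\bar M_{Q_i}$, so it lies in $\bar M_{Q_i}$. Hence $\bar M^\perp=\bar M$.

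Using $\cl$, lift the eight spaces $\bar M_X$ to spaces $M_X$ with the required supports. Choose a complement $N\subset P(F^{+2\rho})$ to $I$ in $I^\perp$. Then $N\cong V$ is nondegenerate, and $S/I$ is Lagrangian in $V$. Let $u_F$ be a symplectic automorphism of $N$ that takes $S/I$ to $\bar M$, extended by the identity on $N^\perp\supset I$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}
Place holes $F$ in a square array, separated by corridors of width $100\rho$. Apply all the gates $u_F$, and call the resulting code $S_1$. We claim that $S_1$ is spanned by the spaces $Z_F$ and $M_X$ together with the checks that avoid all holes.

This span is isotropic and $S_1^\perp=S_1$, so it suffices to show that the span contains the image of each check $g$. If $g$ avoids all holes, then it is fixed. If $g$ meets $F$, then modulo $Z_F+\sum M_X$ its image is an element $i\in I(F^{+2\rho})$. Write $i$ as a sum of checks that avoid $F$, and let $i'$ be the sum of those that meet $F^{+4\rho}$. Then $i-i'$ is supported in $F^{+6\rho}\setminus F^{+4\rho}$. By \eqref{eq:splitpure}, $i$ is a sum of checks in $F^{+7\rho}\setminus F$. This proves the claim.

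We now discard the holes, on which $S_1$ is a product code. Index the crossings of the corridors by $z$. For adjacent crossings $z$ and $z'$, two holes face each other across the corridor joining them. Let $X_{zz'}$ be the part of that corridor within $10\rho$ of the line through the centers of these holes. Removing all the sets $X_{zz'}$ leaves a bounded cross $\Omega_z$ around each crossing. Let $S_z$ be the space of elements of $S_1$ supported in $\Omega_z\cup\bigcup_{z'}X_{zz'}$. By the claim, $S_1=\sum_zS_z$.

Fix $X=X_{zz'}$, and put $A=S_z|_X$ and $A'=S_{z'}|_X$. The supports of $S_z$ and $S_{z'}$ overlap only in $X$, so $A\perp A'$. The orthogonal complement of $A+A'$ in $P(X)$ is $S_1(X)$, and it is contained in $A\cap A'$. It is therefore the radical of both $A$ and $A'$. So we can write
\[A=S_1(X)\oplus N_{X,z},\qquad A'=S_1(X)\oplus N_{X,z'},\]
where $N_{X,z}$ and $N_{X,z'}$ are nondegenerate and orthogonal to each other. Let $N_X\supset S_1(X)$ be the orthogonal complement of their sum in $P(X)$. Put $N_z=P(\Omega_z)\oplus\bigoplus_XN_{X,z}$.

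The system is the orthogonal sum of the spaces $N_X$ and $N_z$. Since $S_z\subset N_z+\sum_XS_1(X)$, the code $S_1$ is the sum of its intersections with these spaces. A gate on each $X$ takes its three summands to spans of qudits. After this, the code is a direct sum of Lagrangians on disjoint groups of qudits, each of diameter $O(\rho)$. One further gate on each group gives a product code. We have used three rounds of commuting gates of diameter $O(\rho)$.\qed

\section{Proof of the Classification Theorem}\label{sec:proof}
To prove Theorem~\ref{thm:main}(ii), we lift an interleaving morphism to a map of Pauli operators. We correct this map to a symplectic embedding, and we show that the complement of its image is split.

\subsection{Maps of Finite Range}
Let $S\subset P$ and $S'\subset P'$ be topological of range $r$. A \emph{map of codes} is a linear map $f:P\to P'$ of finite range with $f(S)\subset S'$.

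\begin{lemma}\label{lem:induced}
A map of codes $f$ of range $\rho\ge r$ induces natural linear maps $W(B^{+C\rho})\to W'(B)$. The form $f^*\omega'$ is admissible, and $\theta'(fs)=\theta_{f^*\omega'}(s)$ for $s\in W(B^{+C\rho})$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:top}, $f$ takes a check to a sum of checks within $O(\rho)$ of it. This gives the induced maps. It also shows that $f$ takes an $r$-splitting $(s_i)$ of $s$ to an $O(\rho)$-splitting of $fs$.

Let $Y$ be a square of radius a large multiple of $\rho$, on which $s$ vanishes. Then $\theta_{f^*\omega'}(s)=\omega'(x_1,x_2)$, where $x_i=f(s_i|_Y)$. The $x_i$ sum to zero, lie within $O(\rho)$ of their sectors, and agree with $fs_i$ on $Y^{-\rho}$. By Lemma~\ref{lem:spin}(i), $\omega'(x_1,x_2)=\theta'(fs)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Adding a product code does not change the loop module. So we may assume that a circuit of reach $\rho$ takes $S$ to $S'$. The circuit and its inverse are maps of codes of range $\rho$ that preserve $\omega$. By Lemma~\ref{lem:induced}, they induce an interleaving.
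\end{proof}

\begin{lemma}\label{lem:lift}
Let $\alpha:W\to W'$ be an $\epsilon$-morphism, and put $\rho=\epsilon+2r_0$. There is a map of codes $f$ of range $\rho$ with the following property: if $B$ is large and $s\in S$ vanishes on $B^{+\rho}$, then $fs$ represents the restriction of $\alpha[s]$ to $W'(B)$.
\end{lemma}

\begin{proof}
Put $N_v=v^{+r_0}$. The map $e_v'$ of Lemma~\ref{lem:pou} for $S'$ is well defined on $W'(N_v)$. So we have a map $e_v'\alpha:W(N_v^{+\epsilon})\to G_v'$. Extend it linearly to a map $f_v$ on $S/S[(N_v^{+\epsilon})^c]$, and put $f=\sum_vf_v:S\to S'$.

Let $B$ be any box, let $s$ vanish on $B^{+\rho}$, and let $t$ represent $\alpha[s]\in W'(B^{+2r_0})$. By naturality, $f_vs=e_v't$ for all $v\in B^{+r_0}$. Hence $fs-t\in S'[B^c]$, which is the stated property.

Taking $B=\{v\}$ shows that $(fs)_v$ depends only on $s|_{v^{+\rho}}$. Extending each of these components linearly to $P(v^{+\rho})$ extends $f$ to a map on $P$ of range $\rho$.
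\end{proof}

\begin{lemma}\label{lem:null}
Let $\rho\ge r$, and let $f$ be a map of codes that takes $S((B^{+\rho})^c)$ into $S'[B^c]$ for every large $B$. Then there is a linear map $U:P\to S'$ of range $O(\rho)$ that agrees with $f$ on $S$.
\end{lemma}

\begin{proof}
For $s\in S$, the check $e_v'fs$ depends only on the restriction of $s$ to $v^{+(r_0+\rho)}$. Extend this dependence to a linear map $P(v^{+(r_0+\rho)})\to G_v'$, and sum over $v$.
\end{proof}

\subsection{Forms with Zero Spin}
Call a form \emph{exact at range $\rho$} if it equals $\beta-\beta^T$, where $\beta$ is a bilinear form of range $\rho$ with $\beta(S,P)=0$.

Exact forms come from ancillas. Give $P\oplus\bigoplus_vP_v^*$ the symplectic form $((x,\xi),(y,\eta))\mapsto\xi(y)-\eta(x)$ and the product code $P\oplus0$. Then
\begin{equation}\label{eq:anc}
h(x)=(x,\beta(x,\cdot))
\end{equation}
is a map of codes that pulls back the symplectic form to $\beta-\beta^T$. By Lemma~\ref{lem:induced}, $\theta_D=0$ for exact $D$, on squares of radius $C\rho$. We now prove the converse.

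\begin{proposition}\label{prop:exact}
Let $D$ be admissible of range $\rho\ge r$. Suppose that $\theta_D=0$ on $W(v^{+\ell})$ for all $v$, where $\ell=C\rho$. Then $D$ is exact at range $O(\rho)$.
\end{proposition}

\begin{proof}
We may enlarge $\ell$ by a constant factor whenever needed.

\emph{Step 1: reduction to $D(S,P)=0$.} Define $T:P\to P$ by $D(x,y)=\omega(Tx,y)$. Then $T$ has range $\rho$, and $D(x,y)=\omega(x,Ty)$. Also $T(S)\subset S^\perp=S$.

Let $s$ and $t$ vanish on $v^{+\ell}$, and take $r$-splittings at $v$. Let $Y$ be a square about $v$ of radius a large multiple of $\rho$. The polar form of $\theta_D$ on $(s,t)$ is
\[\omega(T(s_1|_Y),t_2|_Y)+\omega(t_1|_Y,T(s_2|_Y)).\]
As in the proof of Lemma~\ref{lem:induced}, this equals $\br{Ts}t$. So $\br{Ts}t=0$. By Lemma~\ref{lem:corner}, $T$ takes $S((B^{+O(\rho)})^c)$ into $S[B^c]$ for every large $B$. Lemma~\ref{lem:null} then gives $U:P\to S$ of range $O(\rho)$ with $U=T$ on $S$.

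Put $\beta_0(x,y)=\omega(x,Uy)$, so that $\beta_0(S,P)=0$. Let $D_1=D-(\beta_0-\beta_0^T)$. For $s\in S$,
\[D_1(s,y)=\omega(Ts,y)+\omega(y,Us)=0.\]
If $p$ is odd, then $D_1=\frac12D_1-(\frac12D_1)^T$ is exact, and we are done.

\emph{Step 2: a diagonal form for $p=2$.} We write $\equiv$ for equality modulo forms exact at range $O(\rho)$. For $s,s'\in S$, we identify $s\otimes s'$ with the form $(x,y)\mapsto\omega(s,x)\omega(s',y)$. If $s$ and $s'$ are supported in a common set of diameter $O(\rho)$, then
\begin{equation}\label{eq:add}
(s+s')\otimes(s+s')\equiv s\otimes s+s'\otimes s'.
\end{equation}

Write $D_1(x,y)=\omega(T_1x,y)$. Then $T_1$ maps $P$ into $S$ and kills $S$. Each coordinate of $e_vT_1$ is a functional that vanishes on $S$ and depends only on $v^{+O(\rho)}$. It is therefore given by pairing with a stabilizer supported there. Hence $D_1=\sum_js_j\otimes s_j'$, a locally finite sum in which each pair $s_j,s_j'$ lies in a set of diameter $O(\rho)$. Put
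\[D_{uv}=\sum_je_us_j\otimes e_vs_j'\in G_u\otimes G_v,\]
so that $D_1=\sum_{u,v}D_{uv}$.

The tensor $D_{uv}$ does not depend on the chosen expression for $D_1$. To see this, suppose that such a sum represents the zero form. Then $\sum_j\omega(s_j',y)s_j=0$ for each $y$. Applying $e_u$ shows that the finite tensor $\sum_je_us_j\otimes s_j'$ is zero, and we can then apply $e_v$ to its second factor.

Since $D_1$ is symmetric, it follows that $D_{vu}=D_{uv}^T$. So $D_1\equiv\sum_vD_{vv}$. Expanding each symmetric tensor $D_{vv}$ in a basis and using \eqref{eq:add}, we obtain
\[D_1\equiv D_2=\sum_zu_z\otimes u_z,\qquad u_z\in G_z.\]
The form $D_2$ is alternating, so $\sum_z\omega(u_z,x)=D_2(x,x)=0$ for all $x$. Thus $\sum_zu_z=0$ in $\hat P$. The sums $\sum_{z\in B^{+r}}u_z$ therefore define compatible classes $u\in W(B)$ for all boxes $B$.

\emph{Step 3: the diagonal form is exact.} Let $t$ vanish on $v^{+\ell}$. Put $t_i=e_{\Sigma_i}t$ and $Y=v^{+2r_0}$. Since $D_2\equiv D$,
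\[0=\theta_{D_2}(t)=\sum_z\omega(u_z,t_1|_Y)\,\omega(u_z,t_2|_Y).\]
A term can be nonzero only if $u_z$ meets both $t_1|_Y$ and $t_2|_Y$ and is not contained in $Y$. So all such $z$ lie in the square $Z$ of radius $r_0$ about the midpoint of the top side of $Y$. On $Z^{+r}$ we have $t_1|_Y=t_2|_Y$. As $p=2$, the sum equals $\omega(\sum_{z\in Z}u_z,\,t_1|_Y)$.

The first argument here is supported within $r$ of the boundary of $Z$. It crosses $t_1|_Y$ only on the bottom side of $Z$. By \eqref{eq:cross}, $\br ut=0$.

Lemma~\ref{lem:corner} now shows that $u=0$ in every $W(B)$. Applying $e_y$ gives $\sum_ze_yu_z=0$ for each site $y$. Using \eqref{eq:add} twice,
\[D_2\equiv\sum_{y,z}e_yu_z\otimes e_yu_z\equiv\sum_y\Big(\sum_ze_yu_z\Big)\otimes\Big(\sum_ze_yu_z\Big)=0.\qedhere\]
\end{proof}

\subsection{Construction of the Circuit}\label{sec:circuit}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
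All ranges below are $O(\epsilon+r)$. By Lemma~\ref{lem:lift}, the interleaving morphisms lift to maps of codes $f:P\to P'$ and $g:P'\to P$.

\emph{An embedding.} The form $D=\omega-f^*\omega'$ is admissible. Since the interleaving preserves spin, Lemma~\ref{lem:induced} gives $\theta_D=0$. By Proposition~\ref{prop:exact}, $D$ is exact. So \eqref{eq:anc} gives a map of codes $h$ from $(P,S)$ to an auxiliary system $(P_0,Z_0)$, where $Z_0$ is a product code, which pulls back the symplectic form to $D$. Put
\[P''=P'\oplus P_0,\qquad S''=S'\oplus Z_0,\qquad \Phi=(f,h):P\to P''.\]
Then $\Phi$ preserves the symplectic forms, and $\Phi(S)\subset S''$.

Let $\Phi^\dagger$ be the adjoint of $\Phi$. We have $\Phi^\dagger\Phi=1$ and $\Phi^\dagger(S'')\subset S^\perp=S$. So $\Pi=1-\Phi\Phi^\dagger$ is the orthogonal projection onto $\Phi(P)^\perp$, and
\[S''=\Phi(S)\oplus\Pi(S'').\]

\emph{A swap.} Let $Z$ be a product code on $P$. In the system $P\oplus P''$, consider for each site $v$ the gate that exchanges $P_v$ with $\Phi(P_v)$ by means of $\Phi$ and fixes the orthogonal complement of their sum. These gates commute. Their product is a circuit of reach $O(\epsilon+r)$ that takes $Z\oplus S''$ to $S\oplus\tilde S$, where
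\[\tilde S=\Phi(Z)\oplus\Pi(S'')\subset P''.\]
In particular, $\tilde S^\perp=\tilde S$.

\emph{The remainder is split.} The composite of the interleaving morphisms is a restriction map. So Lemma~\ref{lem:null} applies to $1-fg$, and it gives $U:P'\to S'$ with $Us'=s'-fgs'$ for $s'\in S'$. Let $\pi_0$ and $\pi_Z$ be on-site projections onto $Z_0$ and $Z$. Define $\tilde U:P''\to S''$ by
\[\tilde U(x',x_0)=\big(Ux',\ \pi_0(x_0-hgx')\big).\]
For $y=(s',z_0)\in S''$, we have $\tilde Uy=y-\Phi gs'$. Since $\Pi\Phi=0$, this gives $\Pi\tilde Uy=\Pi y$. Hence
\[\Phi\pi_Z\Phi^\dagger+\Pi\tilde U\Pi\]
is a projection of $P''$ onto $\tilde S$, of range $O(\epsilon+r)$.

By Proposition~\ref{prop:split}, a circuit of reach $O(\epsilon+r)$ takes $\tilde S$ to a product code. Altogether, we have taken $Z\oplus S'\oplus Z_0$ to the direct sum of $S$ and a product code.
\end{proof}

\section{Discussion}\label{sec:disc}

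\paragraph{Weaker Hypotheses.}
We have assumed local topological order on all boxes, and we use thin boxes in Lemmas~\ref{lem:pou} and~\ref{lem:corner}. If the condition is imposed only on squares, then a code can contain finite islands of toric code of arbitrary size, and these carry relations among checks that are not locally generated. We do not know whether Theorem~\ref{thm:rep} holds under that weaker condition. Our arguments also use that $k$ is a field, so they do not cover qudits of composite dimension. Nor do they cover codes on closed surfaces.

\paragraph{Barcodes as Complete Invariants.}
Theorem~\ref{thm:bar} shows that barcodes classify stripe codes. They cannot classify all codes, because the barcode is computed from vertical slabs and does not detect horizontal stripes. It seems plausible that barcodes classify all topological codes that are periodic in the vertical direction, which would include arbitrary sequences of parallel domain walls. By Theorem~\ref{thm:main}, this is now a question about quadratic modules alone. The missing ingredient is a version of block stability that respects quadratic forms.

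\end{document}
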